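\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CF}{\chi_{\mathrm{CF}}}
\newcommand{\iCFo}{\chi_{\mathrm{iCFo}}}
\newcommand{\iUMc}{\chi_{\mathrm{iUMc}}}
\newcommand{\pUMc}{\chi_{\mathrm{pUMc}}}
\newcommand{\pUMo}{\chi_{\mathrm{pUMo}}}
\newcommand{\SEG}{\mathrm{SEG}}
\newcommand{\CONV}{\mathrm{CONV}}
\newcommand{\STR}{\mathrm{STR}}
\begin{document}

\begin{center}
{\Large\bfseries Conflict-free colourings of string graphs\\[0.1cm]
with respect to neighbourhoods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
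\end{center}

\begin{abstract}
A partial colouring of a graph is conflict-free if every closed neighbourhood
contains some colour exactly once. Fekete and Keldenich
(\emph{Int.\ J.\ Comput.\ Geom.\ Appl.}\ \textbf{28} (2018) 289--307) showed
that the intersection graph of $n$ convex sets in the plane may need
$\Omega(\log n/\log\log n)$ colours, while the best upper bound was the bound
$O(\log^{2}n)$ for arbitrary graphs. We close this gap and show that the
correct order is $\Theta(\log n)$. The upper bound holds for all string graphs,
even if the unique colour has to be the largest one. It is obtained by
repeatedly giving the largest available colours to nine distance-three sets
whose removal, together with their neighbours, halves the independence number
of every component. The lower bound is attained by straight-line segments. For
open neighbourhoods, we improve the bound $O(\chi^{2}\log n)$ of Keller, Rok and
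Smorodinsky for string graphs of chromatic number $\chi$ to $O(\chi\log n)$.
\end{abstract}

\section{Introduction}

Conflict-free colourings originate in the work of Even, Lotker, Ron and
Smorodinsky \cite{Even} on frequency assignment. We study them for
neighbourhoods in geometric intersection graphs. Following \cite{Abel,FK}, a
\emph{CF-colouring} of a graph $G$ assigns colours to some of its vertices so
that every closed neighbourhood $N[v]$ contains some colour exactly once. The
least number of colours in a CF-colouring is $\CF(G)$. If all vertices have to
be coloured, this number grows by at most one.

We also use the following variants from \cite{FLRS}, in which every vertex is
coloured by a positive integer. In an \emph{iUMc-colouring}, the largest colour
of every closed neighbourhood occurs there only once. A \emph{pUMc-colouring}
is a proper iUMc-colouring, and a \emph{pUMo-colouring} is a proper colouring
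with the same condition on the open neighbourhoods $N(v)$. In an
\emph{iCFo-colouring}, every open neighbourhood contains some colour exactly
once. The corresponding invariants are $\iUMc$, $\pUMc$, $\pUMo$ and $\iCFo$,
and the last two are defined only for graphs without isolated vertices. Clearly,
\[
\CF(G)\leq\iUMc(G)\leq\pUMc(G)\quad\text{and}\quad\iCFo(G)\leq\pUMo(G).
\]

A \emph{string graph} is the intersection graph of finitely many curves in the
plane. Let $\SEG$, $\CONV$ and $\STR$ be the classes of intersection graphs of
straight-line segments, of convex sets and of curves in the plane. Then
$\SEG\subseteq\CONV\subseteq\STR$. For a class $\mathcal{C}$ and an invariant
$\chi_{\ast}$, let $\chi_{\ast}(\mathcal{C},n)$ be the largest value of
$\chi_{\ast}$ on an $n$-vertex graph of $\mathcal{C}$. The chromatic number and
the independence number of $G$ are $\chi(G)$ and $\alpha(G)$. For a vertex set
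$X$, we put $N[X]=\bigcup_{x\in X}N[x]$, and we call $X$ a
\emph{distance-three set} if any two of its vertices are at distance at least
$3$. Logarithms are binary unless a base is shown.

Pach and Tardos \cite{PachTardos} proved that $\CF(G)=O(\log^{2}n)$ for every
graph on $n$ vertices, and Glebov, Szab\'o and Tardos \cite{GST} showed that this
is tight. Keller and Smorodinsky \cite{KS} obtained the bound $O(\log n)$ for
intersection graphs of pseudo-discs. For general convex sets, Fekete and
Keldenich \cite{FK} gave a recursive construction, which together with
\cite{PachTardos} yields
\[
\Omega\left(\frac{\log n}{\log\log n}\right)\leq\CF(\CONV,n)\leq O(\log^{2}n).
\]
They pointed out that they knew no upper bound better than the one for
arbitrary graphs \cite[Section 3]{FK}. This leaves the following problem.

\begin{problem}
\label{Pr_FK}Determine the order of growth of $\CF(\CONV,n)$.
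\end{problem}

We solve Problem \ref{Pr_FK} by improving both bounds, and the answer is the
same for all three classes. Namely, we prove that
\[
\left(\tfrac{1}{8}-o(1)\right)\log n\leq\CF(\SEG,n)\leq\CF(\CONV,n)\leq
\CF(\STR,n)\leq9\log n+9.
\]
The upper bound (Theorem \ref{Tm_upper}) uses the method by which Sedlar and
\v{S}krekovski \cite{SS} determined $\iUMc$ and $\pUMc$ for planar graphs. That
method builds on the distance-three sets of Abel et al.\ \cite{Abel} and on the
selectors of Jim\'enez, Lintzmayer and Sambinelli \cite{JLS}. A distance-three
set receives the largest colour, which takes care of its closed neighbourhood
however the smaller colours are used, and the rest of the graph is treated
recursively. In \cite{Abel,JLS,SS} the recursion ends because every round
excludes a smaller minor. String graphs exclude no minor, so we need another
measure of progress. We show that nine distance-three sets are enough to halve
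the independence number of every component (Lemma \ref{Lemma_nine}). The lower
bound (Theorem \ref{Tm_lower}) comes from an explicit family of segments and a
weighted count.

For open neighbourhoods, Keller, Rok and Smorodinsky \cite{KRS} proved that
$\iCFo(G)=O(\chi(G)^{2}\log n)$ for every string graph $G$ on $n$ vertices. Our
selectors give
\[
\iCFo(G)\leq\pUMo(G)=O(\chi(G)\log n)
\]
(Theorem \ref{Tm_open}). In the last section we list the questions which remain.

\section{Unique-maximum selectors in string graphs}

The selectors of \cite{JLS,SS} are independent sets. We relax this condition as
follows.

\begin{definition}
Let $p\geq0$ be an integer. A \emph{UM-selector of width} $p$ in a graph $G$
consists of a set $S\subseteq V(G)$ and a proper colouring
$\varphi:S\rightarrow\{1,\ldots,p\}$ of $G[S]$ such that every vertex $x$ of $G$
satisfies the following.
\begin{itemize}
\item[(S1)] The set $N[x]\cap S$ is non-empty, and $\varphi$ has a unique
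maximum on it.
\item[(S2)] If $N(x)\cap S$ is non-empty, then $\varphi$ has a unique maximum on
it.
\end{itemize}
\end{definition}

Here a \emph{unique maximum} is a maximum attained at only one vertex.We describe string graphs combinatorially. A \emph{representation} of $G$
consists of a simple planar graph $H$ and non-empty sets $R_{v}\subseteq V(H)$
for $v\in V(G)$, called \emph{regions}, such that every $H[R_{v}]$ is connected
and distinct vertices $u,v$ are adjacent in $G$ exactly when $R_{u}\cap
R_{v}\neq\emptyset$. It is well known that a graph has a representation if and
only if it is a string graph; see, for example, \cite{Lee}. Induced subgraphs of
string graphs are again string graphs.

Our sets will lie on shortest paths. The next lemma is a version for string
graphs of the planar separators formed by shortest paths, which go back to
Lipton and Tarjan \cite{LiptonTarjan} and Thorup \cite{Thorup}. Closed
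neighbourhoods of shortest paths were also used to cut string graphs by
Gaven\v{c}iak et al.\ \cite{GGJKK}, in the game of cops and robbers. Paths in
$G$ may cross each other in the representation, so we give a complete proof
which counts faces modulo $2$.

\begin{lemma}
\label{Lemma_paths}Let $G$ be a connected string graph and let $T$ be a spanning
tree of $G$ with root $r$. Then $T$ contains three paths $P_{1},P_{2},P_{3}$
starting at $r$ such that every component $K$ of
$G-N[V(P_{1})\cup V(P_{2})\cup V(P_{3})]$ satisfies $\alpha(K)\leq\alpha(G)/2$.
\end{lemma}

\begin{proof}
For $X\subseteq V(G)$, call a component $K$ of $G-X$ \emph{heavy} if
$\alpha(K)>\alpha(G)/2$. Since there are no edges between different components,
$G-X$ has at most one heavy component. Moreover, if $X^{\prime}\subseteq X$, then
a heavy component of $G-X$ lies in a heavy component of $G-X^{\prime}$.

Take a representation of $G$. We may delete the vertices of $H$ which belong to
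no region, and we may enlarge a region by new pendant vertices. Adding edges to
$H$ keeps the regions connected and does not change their intersections. So we
may assume that $H$ is a plane triangulation with at least four vertices, each
of which lies in a region.

Fix $\rho\in R_{r}$. For every $x\in V(H)$, choose a vertex of $G$ whose region
contains $x$, and let $P(x)$ be the vertex set of the path in $T$ from $r$ to
this vertex. The set $A(x)=\bigcup_{v\in P(x)}R_{v}$ induces a connected subgraph
of $H$ and contains $\rho$ and $x$. Let $W(x)$ be the edge set of a path from
$\rho$ to $x$ in $H[A(x)]$. By the definition of a representation, we have the
following.

\begin{itemize}
\item[$(\ast)$] If $v\in V(G)\setminus N[P(x)]$, then $R_{v}\cap A(x)=\emptyset$.
\end{itemize}

Suppose that the lemma is false. Then, for every face $f=xyz$ of $H$, the graph
$G-N[P(x)\cup P(y)\cup P(z)]$ has a heavy component $K_{f}$. Consequently, for
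every edge $e=xy$ of $H$, the graph $G-N[P(x)\cup P(y)]$ has a heavy component
$K_{e}$, and $K_{f}\subseteq K_{e}$ whenever $e$ is an edge of $f$.

We add sets of edges, and also sets of faces, by symmetric difference. For a set
$F$ of faces, let $\partial F$ be the set of edges which are incident with
exactly one face of $F$. The map $\partial$ is additive, and every edge set in
which all degrees are even equals $\partial F$ for exactly two sets $F$, which
are complements of each other. For an edge $e=xy$, the set
\[
Z_{e}=W(x)+W(y)+\{e\}
\]
has even degrees, and all its edges have their ends in $A(x)\cup A(y)$. The set
$B_{e}=\bigcup_{v\in V(K_{e})}R_{v}$ induces a connected subgraph of $H$, and by
$(\ast)$ no edge of $Z_{e}$ has an end in $B_{e}$. Hence all faces around one
vertex of $B_{e}$ belong to the same one of the two sets $F$ with $\partial
F=Z_{e}$. Adjacent vertices share a face, so this set is the same for all
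vertices of $B_{e}$. Let $F_{e}$ be the other set. Thus $\partial F_{e}=Z_{e}$,
and no face of $F_{e}$ is incident with a vertex of $B_{e}$.

\medskip

\noindent\textbf{Claim A.} \emph{For every face $f=xyz$ we have
$F_{xy}+F_{yz}+F_{zx}=\{f\}$.}\smallskip

\noindent Denote the left-hand side by $F$. Each of $W(x)$, $W(y)$ and $W(z)$
occurs twice in $Z_{xy}+Z_{yz}+Z_{zx}$, so $\partial F=\{xy,yz,zx\}$. Therefore
$F$ is either $\{f\}$ or the set of all faces other than $f$. Take a vertex $v$
of $K_{f}$, a vertex $w\in R_{v}$ and a face $g$ incident with $w$. By $(\ast)$,
we have $w\notin\{x,y,z\}$, and so $g\neq f$. Since $K_{f}$ is contained in
$K_{xy}$, $K_{yz}$ and $K_{zx}$, the vertex $w$ lies in $B_{xy}\cap B_{yz}\cap
B_{zx}$. Hence $g$ belongs to none of $F_{xy}$, $F_{yz}$ and $F_{zx}$, and thus
$g\notin F$. This excludes the second possibility and proves Claim A.

\medskip

\noindent Now add the identities of Claim A over all faces. Every edge is
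incident with two faces, so the left-hand sides add up to the empty set. The
right-hand sides add up to the set of all faces, a contradiction.
\end{proof}

The following lemma takes the place of the distance-three lemma of
\cite{Abel,JLS}.

\begin{lemma}
\label{Lemma_nine}Let $G$ be a connected string graph with at least two
vertices. Then there is a set $D\subseteq V(G)$ such that
\begin{itemize}
\item[\emph{(L1)}] $D$ is the disjoint union of nine, possibly empty,
distance-three sets $D_{1},\ldots,D_{9}$;
\item[\emph{(L2)}] every vertex of $N[D]$ has a neighbour in $D$;
\item[\emph{(L3)}] every component $K$ of $G-N[D]$ satisfies
$\alpha(K)\leq\alpha(G)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lemma_paths} to a breadth-first search tree $T$ with an
arbitrary root $r$. If all three paths consist of $r$ alone, replace $P_{1}$ by
an edge of $T$ at $r$. This can only shrink the components in that lemma. Let
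$D=V(P_{1})\cup V(P_{2})\cup V(P_{3})$. Then (L3) holds, and (L2) holds because
$G[D]$ is connected and has at least two vertices.

For $v\in D$, let $i$ be the least index with $v\in V(P_{i})$, and let
$j\in\{1,2,3\}$ be congruent modulo $3$ to the distance from $r$ to $v$. Put $v$
into $D_{3(i-1)+j}$. Two vertices of the same set lie on a common shortest path
from $r$, so their distances from $r$ are distinct and congruent modulo $3$.
These distances differ by at least $3$, and (L1) follows from the triangle
inequality.
\end{proof}

\begin{lemma}
\label{Lemma_selector}Let $k\geq0$ be an integer. Every string graph $G$ with
$\alpha(G)<2^{k}$ has a UM-selector of width $9k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the graph has no vertices, so let $k\geq1$.
The union of UM-selectors of the components is a UM-selector, and a single
vertex has one of width $1$. Hence we may assume that $G$ is connected and has
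at least two vertices.

Let $D$ be as in Lemma \ref{Lemma_nine}, and let $G^{\prime}=G-N[D]$. By (L3),
each component of $G^{\prime}$ has independence number less than $2^{k-1}$. The
induction hypothesis, applied to every component, gives a UM-selector
$(S^{\prime},\varphi^{\prime})$ of width $9(k-1)$ in $G^{\prime}$. Let $S=D\cup
S^{\prime}$. Let $\varphi$ agree with $\varphi^{\prime}$ on $S^{\prime}$, and let it
take the value $9(k-1)+i$ on $D_{i}$ for $i=1,\ldots,9$. Each $D_{i}$ is
independent and has a colour of its own, so $\varphi$ is proper.

Consider a vertex $x\in N[D]$. By (L1), the set $N[x]$ contains at most one
vertex of each $D_{i}$. So the vertices of $N[x]\cap D$ have pairwise distinct
colours, all of which exceed the colours on $S^{\prime}$. By (L2), the set
$N(x)\cap D$ is non-empty. Hence (S1) and (S2) hold at $x$. A vertex $x$ of
$G^{\prime}$ has no neighbour in $D$, so its open and closed neighbourhoods in
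$G$ meet $S$ in the same sets as its neighbourhoods in $G^{\prime}$ meet
$S^{\prime}$. Therefore (S1) and (S2) hold at $x$ as well.
\end{proof}

To pass from a selector to a colouring of all vertices, we adapt the combination
lemma of \cite{SS}. For a UM-selector $(S,\varphi)$, let $S^{0}$ be the set of
vertices of $S$ which have no neighbour in $S$.

\begin{lemma}
\label{Lemma_combination}Let $(S,\varphi)$ be a UM-selector of width $p$ in $G$,
and let $\psi:V(G)\setminus S\rightarrow\{1,\ldots,q\}$. Colour every $v\in S$ by
$q+\varphi(v)$ and every other vertex $v$ by $\psi(v)$. The result is an
iUMc-colouring with at most $p+q$ colours, and it is proper if $\psi$ is a proper
colouring of $G-S$. If, in addition, $G$ has no isolated vertices and $\psi$ has
a unique maximum on $N(s)$ for every $s\in S^{0}$, then it is a pUMo-colouring.
\end{lemma}

\begin{proof}
Every colour on $S$ is larger than every colour outside $S$. So (S1) gives a
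unique maximum on each closed neighbourhood, and the colouring is proper whenever
$\psi$ is. A vertex $x\notin S^{0}$ has a neighbour in $S$, by (S1) if $x\notin S$
and by the definition of $S^{0}$ if $x\in S$. Hence (S2) gives a unique maximum on
$N(x)$. The neighbours of a vertex of $S^{0}$ are all coloured by $\psi$, so the
last assumption covers the remaining vertices.
\end{proof}

\begin{theorem}
\label{Tm_upper}Let $G$ be a non-empty string graph and let
$p=9\lfloor\log\alpha(G)\rfloor+9$. Then
\[
\CF(G)\leq p,\quad\iUMc(G)\leq p+1\quad\text{and}\quad\pUMc(G)\leq p+\chi(G).
\]
In particular, $\CF(\STR,n)\leq9\log n+9$.
\end{theorem}

\begin{proof}
Lemma \ref{Lemma_selector} with $k=\lfloor\log\alpha(G)\rfloor+1$ gives a
UM-selector $(S,\varphi)$ of width $p$. By (S1), the map $\varphi$ is a
CF-colouring of $G$. The other two bounds follow from Lemma
\ref{Lemma_combination}, where we take for $\psi$ a constant colouring and a
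proper colouring of $G-S$ with at most $\chi(G)$ colours, respectively.
\end{proof}

\section{\texorpdfstring{Segment graphs with $\CF=\Omega(\log n)$}{Segment graphs with logarithmic conflict-free chromatic number}}

We take segments of $k$ different scales in $k$ different directions, and we
give every scale the same total weight. We then show that one colour can be
unique only for a set of vertices whose weight is less than that of four scales.
The use of nested intervals to force many colours goes back to \cite{Even}.
Weighing neighbourhoods of many scales against each other is familiar from the
lower bounds in \cite{ABLP,GST}.

Let $k\geq1$ be an integer, let $m=2^{k-1}$, and fix an irrational number
$\theta\in(0,1)$. Consider the family of intervals
\[
\mathcal{I}=\left\{\,[\theta+i2^{j},\,\theta+(i+1)2^{j}]\;:\;0\leq j<k,\ 0\leq
i<m/2^{j}\,\right\},
\]
where $i$ and $j$ are integers. It has $2m-1$ members, and any two of them are
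nested or have disjoint interiors. For each $j$, the intervals of length $2^{j}$
tile $[\theta,\theta+m]$. We write $|I|$ for the length of $I$. Let $\mathcal{L}$
be the set of lines
\[
y=ax+b\quad\text{with}\quad a\in\{0,\ldots,k-1\}\text{ and }b\in\{1,\ldots,km\},
\]
and let $L=|\mathcal{L}|=k^{2}m$.

The graph $G_{k}$ has the vertex set $\mathcal{L}\times\mathcal{I}$. Two vertices
$(\ell,I)$ and $(\ell^{\prime},I^{\prime})$ are adjacent if
$\ell\neq\ell^{\prime}$ and these lines meet in a point whose $x$-coordinate lies
in $I\cap I^{\prime}$. Note that vertices with the same line are never adjacent.
The graph $G_{k}$ has $k^{2}m(2m-1)<k^{2}4^{k}$ vertices.

\begin{lemma}
\label{Lemma_segments}The graph $G_{k}$ belongs to $\SEG$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1/(2k)$. For a vertex $(\ell,I)$ with $|I|=2^{j}$, shorten $I$
by $\varepsilon$ at both ends, take the part of $\ell$ over the shortened
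interval, and translate it upwards by $j\varepsilon$.

Two segments obtained from the same line are disjoint: either their translations
differ, or they lie over disjoint intervals. Segments obtained from distinct
parallel lines are disjoint too, because the lines are at vertical distance at
least $1$. Two non-parallel lines of $\mathcal{L}$ meet at a rational
$x$-coordinate, which is not an end of any interval of $\mathcal{I}$. The
translations change this coordinate by at most $k\varepsilon$. So, if
$\varepsilon$ is small enough, two segments obtained from non-parallel lines meet
exactly when the corresponding vertices are adjacent in $G_{k}$.
\end{proof}

The \emph{weight} of a vertex $(\ell,I)$ is $|I|$, and $w(X)$ denotes the total
weight of a set $X$ of vertices. Each line carries weight $km$, so
\begin{equation}
w(V(G_{k}))=kmL. \label{For_total}
\end{equation}
A vertex sees a colour exactly once either on itself or on a neighbour. The next
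two lemmas deal with these two possibilities.

\begin{lemma}
\label{Lemma_independent}Every independent set $X$ of $G_{k}$ satisfies
$w(X)\leq2mL$.
\end{lemma}

\begin{proof}
For each of the $m$ intervals $E\in\mathcal{I}$ of length $1$, let $X_{E}$ be the
set of vertices $(\ell,I)\in X$ with $E\subseteq I$. Every $I\in\mathcal{I}$
contains exactly $|I|$ such intervals, so $w(X)=\sum_{E}|X_{E}|$. It suffices to
show that $|X_{E}|\leq2L$ for every $E$.

The interval $E$ contains an integer $t\in\{1,\ldots,m\}$. At $x=t$, every line
of $\mathcal{L}$ takes an integer value between $1$ and $2km$. If two distinct
lines occurring in $X_{E}$ took the same value there, then the corresponding
vertices would be adjacent. Hence at most $2km$ lines occur in $X_{E}$. Exactly
$k$ intervals of $\mathcal{I}$ contain $E$, so $|X_{E}|\leq2k^{2}m=2L$.
\end{proof}

\begin{lemma}
\label{Lemma_one}Let $Y\subseteq V(G_{k})$, and let $X$ be the set of vertices
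which have exactly one neighbour in $Y$. Then $w(X)<2mL$.
\end{lemma}

\begin{proof}
Fix a line $\ell\in\mathcal{L}$ and let
$\mathcal{J}=\{I\in\mathcal{I}:(\ell,I)\in X\}$. We show that the lengths of the
intervals in $\mathcal{J}$ add up to less than $2m$. The lemma then follows by
summing over all lines.

Let $I$ be an inclusion-wise maximal member of $\mathcal{J}$, and let $u$ be the
only neighbour of $(\ell,I)$ in $Y$. The line of $u$ meets $\ell$ at some rational
$x$-coordinate $z$. If $I^{\prime}\in\mathcal{J}$ and $I^{\prime}\subseteq I$, then
every neighbour of $(\ell,I^{\prime})$ is a neighbour of $(\ell,I)$. So the
neighbour of $(\ell,I^{\prime})$ in $Y$ is $u$, and hence $z\in I^{\prime}$. Since
$z$ is rational, it lies in at most one interval of $\mathcal{I}$ of each length.
Therefore the members of $\mathcal{J}$ contained in $I$ have total length at most
\[
|I|+|I|/2+\cdots+1<2|I|.
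\]
The maximal members of $\mathcal{J}$ have disjoint interiors and lie in an
interval of length $m$, which gives the required bound.
\end{proof}

\begin{theorem}
\label{Tm_lower}For every $k\geq1$ we have $\CF(G_{k})>k/4$. Consequently, for all
sufficiently large $n$,
\[
\CF(\SEG,n)\geq\tfrac{1}{8}\log n-\tfrac{1}{4}\log\log n-\tfrac{1}{4}.
\]
\end{theorem}

\begin{proof}
Consider a CF-colouring of $G_{k}$ with $q$ colours, and let $Y$ be one of its
colour classes. If $|N[v]\cap Y|=1$, then either $v\in Y$ and $v$ has no neighbour
in $Y$, or $v\notin Y$ and $v$ has exactly one neighbour in $Y$. The vertices of
the first kind form an independent set. By Lemmas \ref{Lemma_independent} and
\ref{Lemma_one}, the vertices $v$ with $|N[v]\cap Y|=1$ have total weight less
than $4mL$. Every vertex has this property for at least one of the $q$ classes.
By (\ref{For_total}), we get $kmL<4qmL$, that is, $q>k/4$.

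Now let $n$ be large and put $k=\lfloor\frac{1}{2}\log n-\log\log n\rfloor$. Then
$k^{2}4^{k}\leq n$. By Lemma \ref{Lemma_segments}, adding isolated vertices to
$G_{k}$ gives a graph of $\SEG$ with exactly $n$ vertices, and this graph still
needs more than $k/4$ colours.
\end{proof}

Theorems \ref{Tm_upper} and \ref{Tm_lower} together solve Problem \ref{Pr_FK}.

\begin{corollary}
\label{Cor_main}For each $\mathcal{C}\in\{\SEG,\CONV,\STR\}$, both
$\CF(\mathcal{C},n)$ and $\iUMc(\mathcal{C},n)$ are $\Theta(\log n)$.
\end{corollary}

\section{\texorpdfstring{An upper bound for $\pUMo$}{An upper bound for open neighbourhoods}}

By Lemma \ref{Lemma_combination}, a selector already handles the open
neighbourhoods of all vertices outside the independent set $S^{0}$. It remains to
treat $S^{0}$, and we do this against one class of a proper colouring at a time.
The lemma we need is in essence the bipartite case of the bound in \cite{KRS}. We
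prove it in the unique-maximum form, by the method of repeatedly removing
independent sets from \cite{Even,Smorodinsky}.

\begin{lemma}
\label{Lemma_two}Let $U$ and $U^{\prime}$ be disjoint independent sets in a string
graph with $n\geq1$ vertices, and let $t=\lfloor\log_{4/3}n\rfloor+1$. Then there
is a map $\psi:U\rightarrow\{1,\ldots,t\}$ which has a unique maximum on
$N(s)\cap U$ for every $s\in U^{\prime}$ with a neighbour in $U$.
\end{lemma}

\begin{proof}
Fix a representation with the planar graph $H$. We define sets
$U=U_{1}\supseteq U_{2}\supseteq\cdots$ and graphs $M_{i}$ with the vertex set
$U_{i}$ as follows.

Let $s\in U^{\prime}$ have at least two neighbours in $U_{i}$. In $H[R_{s}]$, take
a shortest path whose ends lie in the regions of two distinct vertices
$u,u^{\prime}\in U_{i}$, and add the edge $uu^{\prime}$ to $M_{i}$. Both $u$ and
$u^{\prime}$ are neighbours of $s$. The regions of the vertices of $U_{i}$ are
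pairwise disjoint, and by minimality none of them contains an inner vertex of the
path. The paths chosen for distinct vertices $s$ are vertex-disjoint, because
$U^{\prime}$ is independent. Hence $M_{i}$ is a minor of $H$, and so it is planar.
By the Four Colour Theorem \cite{AppelHaken,AppelHakenKoch}, it has an
independent set $C_{i}$ with $|C_{i}|\geq|U_{i}|/4$. We give colour $i$ to $C_{i}$
and put $U_{i+1}=U_{i}\setminus C_{i}$.

Since $|U_{t+1}|\leq(3/4)^{t}n<1$, all vertices of $U$ are coloured after $t$
steps. Let $s\in U^{\prime}$, and let $i$ be the largest colour on $N(s)\cap U$.
Then $N(s)\cap U_{i}\subseteq C_{i}$. If $s$ had two neighbours in $U_{i}$, then
the edge of $M_{i}$ added for $s$ would have both ends in $C_{i}$, which is
impossible. So colour $i$ occurs only once on $N(s)\cap U$.
\end{proof}

\begin{theorem}
\label{Tm_open}Every string graph $G$ with $n\geq2$ vertices and without isolated
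vertices satisfies
\[
\iCFo(G)\leq\pUMo(G)\leq\chi(G)\left(\lfloor\log_{4/3}n\rfloor+1\right)
+9\lfloor\log\alpha(G)\rfloor+9.
\]
\end{theorem}

\begin{proof}
Let $t=\lfloor\log_{4/3}n\rfloor+1$, and take from Lemma \ref{Lemma_selector} a
UM-selector $(S,\varphi)$ of width $9\lfloor\log\alpha(G)\rfloor+9$. Partition
$V(G)\setminus S$ into independent sets $V_{1},\ldots,V_{\chi(G)}$, some of which
may be empty. For each $c$, apply Lemma \ref{Lemma_two} with $U=V_{c}$ and
$U^{\prime}=S^{0}$, and call the resulting map $\psi_{c}$. Put
$\psi(v)=(c-1)t+\psi_{c}(v)$ for $v\in V_{c}$. This is a proper colouring of $G-S$
with at most $\chi(G)t$ colours.

Let $s\in S^{0}$. It has a neighbour, and all its neighbours lie outside $S$. Let
$c$ be the largest index with $N(s)\cap V_{c}\neq\emptyset$. The maximum of $\psi$
on $N(s)$ is attained only within $V_{c}$, where it is unique by the choice of
$\psi_{c}$. The theorem now follows from Lemma \ref{Lemma_combination}.
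\end{proof}

\section{Concluding remarks}

We have shown that
\[
\CF(\SEG,n),\ \CF(\CONV,n),\ \CF(\STR,n)=\Theta(\log n),
\]
and that the same holds for $\iUMc$. The constants $1/8$ and $9$ are far apart,
and we did not try to optimise either of them. It would be interesting to know
whether the best constants for segments and for arbitrary curves differ.

The graph $G_{k}$ uses $k$ directions, and this is necessary up to a constant
factor. Indeed, the segments of one direction induce an interval graph, which has
a CF-colouring with two colours \cite{FK}. Using separate colours for each
direction, we get $\CF\leq2k$ for every family of segments in $k$ directions.
By Theorem \ref{Tm_lower}, the largest value of $\CF$ for such families is
therefore $\Theta(k)$.

Our lower bound depends on long thin sets which cross each other, so it says
nothing about discs. In particular, we make no progress on the conjecture of
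Fekete and Keldenich \cite{FK} that four colours suffice for unit disc graphs.

Finally, the term $\chi(G)\log n$ in Theorem \ref{Tm_open} comes only from the
vertices of $S^{0}$. We do not know whether it is needed, that is, whether every
string graph without isolated vertices satisfies $\pUMo(G)=O(\chi(G)+\log n)$. By
Theorem \ref{Tm_upper}, the corresponding bound holds for closed neighbourhoods.

\end{document}
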